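\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Crt}{Crt}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\mn}{\mathrm{min}}
\newcommand{\Sb}{\mc{S}_{\mathrm{bsg}}}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\title{A Short Proof of the Complexity Formulas\\ for Bipartite Spherical Spin Glasses}
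\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of McKenna's variational formulas for the annealed complexity of critical points and of local minima in bipartite spherical spin glasses. Besides the Kac--Rice formula, it relies on Gaussian concentration and the Sudakov--Fernique inequality. It needs no local law, no rate of convergence, and no regularity theory for the Dyson equation. The main point is that the energy integral in the Kac--Rice formula already averages out the singularity of the logarithm. The same proof removes the non-degeneracy assumption of the original theorem, so it covers the $(1,q)$ and $(p,1)$ models as well.
\end{abstract}

\noindent\emph{Keywords and phrases:} Bipartite spin glasses, landscape complexity, Kac--Rice formula, Dyson equation, Gaussian comparison.

\tableofcontents

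\section{Introduction}

\subsection{History and motivations.}

The annealed complexity of a random function is the exponential growth rate of its mean number of critical points. The Kac--Rice formula expresses this mean through the determinant of a random matrix. In the work of Fyodorov \cite{Fyo}, and of Auffinger, Ben Arous and \v{C}ern\'y on spherical spin glasses \cite{ABC,AB}, the matrix is a shifted GOE matrix, for which exact formulas are available. In a bipartite model it has four blocks with different variances, and those formulas are lost. Auffinger and Chen \cite{AC} identified this matrix and bounded the complexity of minima from both sides. McKenna \cite{McK} then found the exact complexity, both of minima and of all critical points.

The proof in \cite{McK} verifies the hypotheses of general theorems of Ben Arous, Bourgade and McKenna on random determinants \cite{BBM1}. It draws on the local law of \cite{AEKN}, on the regularity theory of the matrix Dyson equation \cite{AEK}, and on stability estimates from \cite{BBM2}. Kivimae's second moment computation for pure models \cite{Kiv} builds on this result. Huang and Sellke \cite{HS} treated any number of species and evaluated the log-potential of the limiting measure in closed form; they too take the determinant asymptotics from \cite{BBM1}. To our knowledge, every existing proof passes through this theory.

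\subsection{Results.}

We prove the main theorem of \cite{McK} directly, using none of the results just mentioned. It is restated as Theorem \ref{thm:main} below. The external inputs are three textbook facts about Gaussian processes, which are stated in Section \ref{sec:tools}.

The statement also becomes more general. In \cite{McK} both diagonal blocks of the Hessian must contain a GOE part, so that the limiting spectral measure has a density. That paper suggests that the restriction is only technical. We confirm this: the formulas hold for every mixture, even though the measure can then have an atom.

\subsection{The Dyson equation and the determinant.}

The quantity to be estimated has the form
\[
\int e^{-N|u|^2/2}\,\E\big[|\det H_N(u)|\big]\diff u, \qquad u=(u_0,u_1,u_2)\in\R^3,
\]
where $u_0$ is the energy. For minima, the expectation is restricted to $H_N(u)>0$. We use the Dyson equation only to identify the weak limit of the mean spectral measure of $H_N(u)$. There are then three steps.

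\emph{Upper bound.} We truncate the logarithm and apply Gaussian concentration. Minima need no separate argument: one uses $\max(\lambda,0)$ in place of $|\lambda|$.

\emph{Lower bound.} The usual difficulty is that a few tiny eigenvalues could make the determinant small. Excluding this at a fixed $u$ is the reason for the Wegner estimate and the polynomial convergence rates in \cite{BBM1}. But we only need an integral over $u$, and every eigenvalue moves at a speed bounded below when $u_0$ varies. Since $\log|\lambda|$ is locally integrable, this gives a \emph{deterministic} lower bound on local averages of $|\det H_N(u)|$ by the exponential of a Lipschitz linear statistic (Lemma \ref{lem:average}).

\emph{Positivity.} For minima we must also rule out eigenvalues to the left of the limiting support. The Sudakov--Fernique inequality gives a lower bound on the least eigenvalue with two free parameters. The solution of the Dyson equation is a choice of parameters that makes the bound sharp (Lemma \ref{lem:edge}).

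These steps have predecessors. Truncation followed by concentration of linear statistics \cite{GZ} is also the scheme of \cite{BBM1}. Deriving the Dyson equation by integration by parts is classical \cite{KKP}, and its unique solvability is known in much greater generality \cite{HFS}. Lemma \ref{lem:average} is a form of spectral averaging, an idea that goes back to Wegner \cite{Weg}. For pure models, Kivimae \cite{Kiv} noticed that the energy acts as a translation of the spectrum after a rescaling. The edge formula in Lemma \ref{lem:edge} is of the type found by Lehner \cite{Leh}. Gaussian comparison was applied to the GOE edge in \cite{DS} and to variance profiles in \cite{vH}, and Collins and Yamagishi \cite{CY} recently used it to reach Lehner's edge for GUE sums with positive matrix coefficients. Our contribution is to average in the Kac--Rice variable, and to show that these elementary arguments then suffice for the whole theorem.

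\subsection*{Notations.}

The indices $r,s$ range over the two species $\{1,2\}$. We write $|\cdot|$ for the Euclidean norm, $a\vee b=\max(a,b)$, and $\lambda_1(H)\le\lambda_2(H)\le\cdots$ for the eigenvalues of a symmetric matrix $H$. The Stieltjes transform of $\nu$ is $\int(\lambda-z)^{-1}\nu(\diff\lambda)$, and $\eta=\im z$. Constants $C$ may change from line to line, and depend only on the model. We set $\log 0=-\infty$.

\section{Main results}

Fix $\gamma\in(0,1)$ and put $\gamma_1=\gamma$, $\gamma_2=1-\gamma$. Let $N=N_1+N_2$ with $N_s\ge2$ and $N_s/N\to\gamma_s$. This includes the choice $(N_1-1)/(N-2)=\gamma$ of \cite{McK}. Let $S^M$ be the sphere of radius $\sqrt M$ in $\R^M$. The Hamiltonian $\mc H_N$ is the centered Gaussian field on $S^{N_1}\times S^{N_2}$ with covariance
\[
\E[\mc H_N(x)\mc H_N(x')]=N\xi\Big(\frac{\ip{x_1,x_1'}}{N_1},\frac{\ip{x_2,x_2'}}{N_2}\Big),
\qquad \xi(R_1,R_2)=\sum_{p,q\ge1}\beta_{p,q}^2R_1^pR_2^q .
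\]
We normalize $\xi(1,1)=1$. As in \cite{McK}, the coefficients decay fast enough for the field to be smooth; say $\sum(1+\epsilon)^{p+q}\beta_{p,q}^2<\infty$ for some $\epsilon>0$. Write $\xi'_s=\partial_s\xi(1,1)\ge1$ and $\xi''_{sr}=\partial_s\partial_r\xi(1,1)\ge0$.

Regard $(\beta_{p,q}^2)$ as the law of a random pair $(p,q)$. Let $\alpha_1,\alpha_2$ be the standard deviations of $p$ and $q$, and let $\sigma$ be their correlation, with $\sigma=0$ if $\alpha_1\alpha_2=0$. Thus $\alpha_s^2=\xi''_{ss}+\xi'_s-(\xi'_s)^2$ and $\alpha_1\alpha_2\sigma=\xi''_{12}-\xi_1'\xi_2'$. With $\sigma_\pm=\sqrt{1+\sigma}\pm\sqrt{1-\sigma}$, define
\[
w_1=\Big(-\xi_1',\frac{\alpha_1\sigma_+}{2},\frac{\alpha_1\sigma_-}{2}\Big),\qquad
w_2=\Big(-\xi_2',\frac{\alpha_2\sigma_-}{2},\frac{\alpha_2\sigma_+}{2}\Big).
\]
Since $\sigma_+^2+\sigma_-^2=4$ and $\sigma_+\sigma_-=2\sigma$, these vectors satisfy
\begin{equation}\label{eq:gram}
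\ip{w_s,w_r}=\xi''_{sr}+\delta_{sr}\xi'_s .
\end{equation}
Finally, for $u=(u_0,u_1,u_2)\in\R^3$ set $a_s(u)=\ip{w_s,u}/\gamma_s$, and let $K$ be the $2\times2$ matrix with entries $K_{sr}=\xi''_{sr}/\gamma_s$.

\subsection{Results.}

The limiting measures are defined by the following lemma.

\begin{lem}\label{lem:dyson}
For $u\in\R^3$ and $\im z>0$, the system
\begin{equation}\label{eq:dyson}
1+\big(z-a_s(u)+(Km)_s\big)m_s=0,\qquad \im m_s>0,\qquad s=1,2,
\end{equation}
has exactly one solution $m=(m_1,m_2)$. As a function of $z$, each $m_s$ is the Stieltjes transform of a probability measure $\nu_s(u)$ with finite second moment.
\end{lem}

Put $\mu_\infty(u)=\gamma_1\nu_1(u)+\gamma_2\nu_2(u)$, and define
\begin{gather*}
\Sb[u]=\int\log|\lambda|\,\mu_\infty(u)(\diff\lambda)-\frac{|u|^2}{2}\in[-\infty,\infty),
\qquad
\mc G=\big\{u:\mu_\infty(u)((-\infty,0))=0\big\},\\
c_0=\frac12\Big(1+\gamma\log\frac{\gamma}{\xi_1'}+(1-\gamma)\log\frac{1-\gamma}{\xi_2'}\Big),
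\qquad \D_t=\{u\in\R^3:u_0\le t\}.
\end{gather*}
Let $\Crt^\tot_N(t)$ count the critical points with $\mc H_N\le Nt$, and let $\Crt_N^\mn(t)$ count the local minima among them. We allow $t=+\infty$, which gives the unrestricted counts and $\D_t=\R^3$.

\begin{thm}\label{thm:main}
For every $t\in(-\infty,+\infty]$,
\begin{align}
\lim_{N\to\infty}\frac1N\log\E[\Crt_N^\tot(t)]&=c_0+\sup_{u\in\D_t}\Sb[u],\label{eq:tot}\\
\lim_{N\to\infty}\frac1N\log\E[\Crt_N^\mn(t)]&=c_0+\sup_{u\in\D_t\cap\mc G}\Sb[u].\label{eq:min}
\end{align}
The set $\mc G$ is closed and convex, and it meets every $\D_t$. Both suprema are finite and attained.
\end{thm}

In \cite{McK} this is proved when $\xi''_{11},\xi''_{22}>0$, and $\Sb$ is written in terms of a density. The next lemma reconciles the two formulations. It is not needed for the proof of the theorem.

\begin{lem}\label{lem:regular}
Each $\mu_\infty(u)$ has compact support, and $\Sb[u]\to-\infty$ as $|u|\to\infty$. If $\xi''_{11},\xi''_{22}>0$, then $\mu_\infty(u)$ has a density bounded uniformly in $u$, and $\Sb$ is finite and continuous.
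\end{lem}

\begin{rem}
A density need not exist in general. If $\xi''_{11}=0$ and $\gamma>1/2$, the matrix $H_N(u)$ defined below has a deterministic eigenvalue of multiplicity at least $N_1-N_2$. Hence $\mu_\infty(u)$ has an atom of mass at least $2\gamma-1$ at $a_1(u)$.
\end{rem}

\section{Proofs}

\subsection{Standard tools.}\label{sec:tools}

We use Gaussian integration by parts, the eigenvalue inequalities of Weyl and Hoffman--Wielandt, and the following three facts.

\medskip\noindent\textbf{Gaussian concentration} \cite[Theorems 3.20 and 5.5]{BLM}. If $Z$ is a standard Gaussian vector and $F$ is $b$-Lipschitz, then $\Var F(Z)\le b^2$ and $\log\E e^{F(Z)}\le\E F(Z)+b^2/2$.

\medskip\noindent\textbf{Sudakov--Fernique} \cite[Theorem 2.2.3]{AT}. Let $X,Y$ be continuous Gaussian processes on a compact metric space. If $\E X_x=\E Y_x$ and $\E(X_x-X_y)^2\le\E(Y_x-Y_y)^2$ for all $x,y$, then $\E\max X\le\E\max Y$.

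\medskip\noindent\textbf{Kac--Rice} \cite[Theorems 6.2, 6.4 and Proposition 6.5]{AW}. Let $F$ be a smooth Gaussian field on a compact Riemannian manifold, such that $\nabla F(x)$ has a density $p_x$ at every point $x$. Then almost surely all critical points of $F$ are non-degenerate. If $\psi(x)$ is a bounded Borel function of $F(x)$ and of the eigenvalues of $\nabla^2F(x)$, then
\[
\E\sum_{x:\nabla F(x)=0}\psi(x)=\int\E\big[\psi(x)\,|\det\nabla^2F(x)|\ \big|\ \nabla F(x)=0\big]\,p_x(0)\diff x .
\]
(The reference works in charts and with continuous weights. Borel weights follow because both sides define finite measures. The Hessian may have a degenerate law.)

\subsection{Preliminaries on the Hessian and the Dyson equation.}

Let $n_s=N_s-1$ and $n=n_1+n_2$. Split $\{1,\dots,n\}$ into blocks $I_1,I_2$ of sizes $n_1,n_2$, and write $x=(x_1,x_2)$ accordingly for $x\in\R^n$. Let $W_N$ be a symmetric $n\times n$ matrix whose entries are centered Gaussians, independent up to symmetry, with
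\[
\E(W_N)_{ij}^2=(1+\delta_{ij})v_{sr}\quad(i\in I_s,\ j\in I_r),\qquad v_{sr}=\frac{N\xi''_{sr}}{N_sN_r}.
\]
Equivalently,
\begin{equation}\label{eq:covW}
\E[\ip{x,W_Nx}\ip{y,W_Ny}]=2\sum_{s,r}v_{sr}\ip{x_s,y_s}\ip{x_r,y_r}.
\end{equation}
Let $A_N(u)$ be the diagonal matrix equal to $a_{N,s}(u)=\frac N{N_s}\ip{w_s,u}$ on $I_s$, and set
\[
H_N(u)=W_N+A_N(u).
\]
Note that $A_N$ is linear in $u$ with operator norm at most $C|u|$, that $a_{N,s}(u)\to a_s(u)$, and that $n_rv_{sr}\to K_{sr}$.

The matrix $W_N$ is a linear image of a standard Gaussian vector, under a map of norm at most $C/\sqrt N$ into the Frobenius norm. So if $F$ is $b$-Lipschitz for the Frobenius norm,
\begin{equation}\label{eq:conc}
\Var F(H_N(u))\le \frac{Cb^2}{N},\qquad \log\E e^{F(H_N(u))}\le\E F(H_N(u))+\frac{Cb^2}{N}.
\end{equation}
This applies to $F=\lambda_1$ with $b=1$. By Hoffman--Wielandt it applies to $F=\Tr f$ with $b=\sqrt n\,\|f\|_{\mathrm{Lip}}$.

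To treat the two counts together, let $\ast\in\{\tot,\mn\}$, put $\phi^\tot(\lambda)=|\lambda|$ and $\phi^\mn(\lambda)=\lambda\vee0$, and define
\[
J_N^\ast(t)=\int_{\D_t}e^{-N|u|^2/2}\,\E\Big[\prod_{i=1}^n\phi^\ast\big(\lambda_i(H_N(u))\big)\Big]\diff u .
\]
The following reduction is due to \cite{AC}, with corrections in \cite{McK}. We include the computation.

\begin{lem}\label{lem:KR}
We have $\E[\Crt_N^\ast(t)]=e^{Nc_0+o(N)}J_N^\ast(t)$.
\end{lem}

\begin{proof}
By rotation invariance, the Kac--Rice integrand is constant. We evaluate it at $y=0$ in the chart $y\mapsto\big(y_s,\sqrt{N_s-|y_s|^2}\big)_{s=1,2}$, $y\in\R^n$. The metric is Euclidean up to $O(|y|^2)$, so the Riemannian gradient and Hessian at $0$ are the usual ones. The covariance of the field at $y$ and $y'$ is $N\xi(R_1,R_2)$, where
\[
R_s=1+\frac{\ip{y_s,y_s'}}{N_s}-\frac{|y_s|^2+|y_s'|^2}{2N_s}+\frac{|y_s|^2|y'_s|^2}{4N_s^2}+\cdots,
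\]
and the omitted terms have degree at least four in $y$ or in $y'$. Expand $\xi$ at $(1,1)$ and compare coefficients. No term has odd total degree, so the gradient is independent of the value $V$ and the Hessian $T$. The coordinates of the gradient are independent, with variance $N\xi_s'/N_s$ on $I_s$. Moreover $\E V^2=N$, and
\begin{align*}
\E[V\ip{y,Ty}]&=-\sum_s\frac{N\xi_s'}{N_s}|y_s|^2,\\
\E[\ip{y,Ty}\ip{y',Ty'}]&=\sum_{s,r}\frac{N}{N_sN_r}\Big(2\xi''_{sr}\ip{y_s,y_s'}\ip{y_r,y_r'}+(\xi''_{sr}+\delta_{sr}\xi_s')|y_s|^2|y_r'|^2\Big).
\end{align*}
By \eqref{eq:gram} and \eqref{eq:covW}, the pair $(V,T)$ therefore has the law of $(NU_0,H_N(U))$, where $U\sim\mc N(0,\Id_3/N)$ is independent of $W_N$. A non-degenerate critical point is a local minimum exactly when its Hessian is positive definite. Hence
\[
\E[\Crt_N^\ast(t)]=\Big(\frac N{2\pi}\Big)^{3/2}\prod_s\Big[\vol(S^{N_s})\Big(\frac{2\pi N\xi_s'}{N_s}\Big)^{-n_s/2}\Big]\,J_N^\ast(t).
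\]
Stirling's formula gives $\vol(S^M)=(2\pi e)^{M/2}e^{o(M)}$, which finishes the proof.
\end{proof}

We prove Lemma \ref{lem:dyson} together with the following global law.

\begin{lem}\label{lem:global}
The mean empirical spectral measure of $H_N(u)$ converges weakly to $\mu_\infty(u)$. For every Lipschitz function $f$,
\[
\frac1N\E\Tr f(H_N(u))\longrightarrow\int f\diff\mu_\infty(u)
\]
locally uniformly in $u$, and the limit is continuous in $u$.
\end{lem}

\begin{proof}[Proof of Lemmas \ref{lem:dyson} and \ref{lem:global}]
\emph{Uniqueness.} A solution of \eqref{eq:dyson} satisfies $-1/m_s=z-a_s(u)+(Km)_s$, and so
\begin{equation}\label{eq:im}
\im m_s=|m_s|^2\big(\eta+(K\im m)_s\big).
\end{equation}
Two solutions satisfy $m_s-m_s'=m_sm_s'(K(m-m'))_s$. Let $\theta=\max_s|m_s-m_s'|/\sqrt{\im m_s\im m_s'}$. If $\theta>0$, then Cauchy--Schwarz and \eqref{eq:im} give, for both values of $s$,
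\[
|m_s-m_s'|\le\theta|m_sm_s'|\sqrt{(K\im m)_s(K\im m')_s}<\theta\sqrt{\im m_s\im m_s'}.
\]
This contradicts the definition of $\theta$, so $m=m'$.

\emph{Existence and convergence.} Define probability measures $\nu_{N,s}$ by $\int f\diff\nu_{N,s}=n_s^{-1}\sum_{i\in I_s}\E f(H_N(u))_{ii}$. They satisfy
\begin{equation}\label{eq:moment}
\int\lambda^2\,\nu_{N,s}(\diff\lambda)=\frac1{n_s}\sum_{i\in I_s}\sum_j\E H_N(u)_{ij}^2\le C(1+|u|^2),
\end{equation}
so they are tight. Fix $z$, and let $G=(H_N(u)-z)^{-1}$ and $g_s=n_s^{-1}\sum_{i\in I_s}G_{ii}$. Then $\E g_s$ is the Stieltjes transform of $\nu_{N,s}$. For $i\in I_s$ and $j\in I_r$ we have
\[
1=(a_{N,s}(u)-z)G_{ii}+\sum_k(W_N)_{ik}G_{ki},\qquad \E[(W_N)_{ij}G_{ji}]=-v_{sr}\E[G_{ii}G_{jj}+G_{ij}^2],
\]
the second identity by integration by parts. Average over $i\in I_s$, using $\sum_j|G_{ij}|^2\le\eta^{-2}$:
\[
1=(a_{N,s}(u)-z)\E g_s-\sum_rn_rv_{sr}\E[g_sg_r]+O(1/N).
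\]
By the resolvent identity, $g_s$ is an $\eta^{-2}$-Lipschitz function of the matrix. So \eqref{eq:conc} gives $\E[g_sg_r]=\E g_s\,\E g_r+O(1/N)$. It follows that the Stieltjes transforms of any subsequential limit of $(\nu_{N,1},\nu_{N,2})$ solve \eqref{eq:dyson} at every $z$. This proves existence. By uniqueness the whole sequence converges, and its limit is $(\nu_1(u),\nu_2(u))$.

By \eqref{eq:moment}, the limits have finite second moments, and the convergence extends to Lipschitz test functions. Finally, Weyl's inequality shows that $u\mapsto N^{-1}\E\Tr f(H_N(u))$ is $C\|f\|_{\mathrm{Lip}}$-Lipschitz for every $N$. So the convergence is locally uniform and the limit is continuous.
\end{proof}

\subsection{Proof of the formula for total critical points.}

The lemmas of this subsection cover both counts. Define
\[
\mc S^\ast[u]=\int\log\phi^\ast\diff\mu_\infty(u)-\frac{|u|^2}2 .
\]
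Then $\mc S^\tot=\Sb$, while $\mc S^\mn$ equals $\Sb$ on $\mc G$ and $-\infty$ off $\mc G$.

\begin{lem}[Upper bound]\label{lem:upper}
The supremum of $\mc S^\ast$ over $\D_t$ is attained, and
\[
\limsup_{N\to\infty}\frac1N\log J_N^\ast(t)\le\max_{\D_t}\mc S^\ast .
\]
\end{lem}

\begin{proof}
For $0<\epsilon\le1$, the function $f_\epsilon=\log(\phi^\ast\vee\epsilon)$ is $\epsilon^{-1}$-Lipschitz and $\phi^\ast\le e^{f_\epsilon}$. So \eqref{eq:conc} gives
\[
J_N^\ast(t)\le e^{C/\epsilon^2}\int_{\D_t}e^{N\mc S_{N,\epsilon}[u]}\diff u,\qquad
\mc S_{N,\epsilon}[u]=\frac1N\E\Tr f_\epsilon(H_N(u))-\frac{|u|^2}2 .
\]
By Lemma \ref{lem:global}, $\mc S_{N,\epsilon}$ converges locally uniformly to the continuous function $\mc S_\epsilon[u]=\int f_\epsilon\diff\mu_\infty(u)-|u|^2/2$. Since $f_\epsilon(\lambda)\le|\lambda|$, the bound \eqref{eq:moment} yields
\begin{equation}\label{eq:decay}
\mc S_{N,\epsilon}[u]\vee\mc S_\epsilon[u]\le C(1+|u|)-|u|^2/2 .
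\end{equation}
Using \eqref{eq:decay} outside a large ball and uniform convergence inside it, we get $\limsup N^{-1}\log J_N^\ast(t)\le\max_{\D_t}\mc S_\epsilon$.

As $\epsilon\downarrow0$, monotone convergence gives $\mc S_\epsilon\downarrow\mc S^\ast$. Hence $\max_{\D_t}\mc S_\epsilon$ decreases to a limit $M\ge\sup_{\D_t}\mc S^\ast$. If $M=-\infty$ we are done. Otherwise the sets $\{u\in\D_t:\mc S_\epsilon[u]\ge M\}$ are nonempty, compact and nested. At a common point of these sets, $\mc S^\ast\ge M$. So $M=\max_{\D_t}\mc S^\ast$.
\end{proof}

For the lower bound we average over a box in the direction of decreasing energy. The first coordinate of $w_s$ is $-\xi_s'\le-1$. We can therefore fix $\rho>0$ and $L\ge1$, independent of $N$, such that
\begin{equation}\label{eq:box}
L^{-1}\Id\le A_N(\omega)\le L\Id\qquad\text{for all }\omega\in Q:=[-2,-1]\times[-\rho,\rho]^2 .
\end{equation}
For $\delta>0$, define the Lipschitz function
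\[
h_\delta(\lambda)=\log(|\lambda|\vee\delta)-\frac{8L^2\delta}{|\lambda|\vee\delta}.
\]

\begin{lem}[Averaging]\label{lem:average}
For every symmetric $n\times n$ matrix $H$ and every $\delta>0$,
\[
\frac1{\vol(Q)}\int_Q\big|\det(H+\delta A_N(\omega))\big|\diff\omega\ge\exp\big(\Tr h_\delta(H)\big).
\]
\end{lem}

\begin{proof}
Since $h_\delta(\lambda)=\log\delta+h_1(\lambda/\delta)$, we may assume $\delta=1$. Fix $i$, and write $\lambda=\lambda_i(H)$ and $\kappa(\omega)=\lambda_i(H+A_N(\omega))$. By Jensen's inequality, it suffices to show that the average of $\log|\kappa|$ over $Q$ is at least $h_1(\lambda)$.

Suppose $|\lambda|\ge2L$. Weyl's inequality and \eqref{eq:box} give $|\kappa-\lambda|\le L$. So everywhere on $Q$,
\[
\log|\kappa|\ge\log|\lambda|+\log(1-L/|\lambda|)\ge\log|\lambda|-2L/|\lambda|\ge h_1(\lambda).
\]

Suppose $|\lambda|<2L$. Since $A_N(-1,0,0)\ge L^{-1}\Id$, Weyl's inequality shows that $\kappa$ decreases in $\omega_0$ at speed at least $1/L$. Thus the proportion of $Q$ on which $|\kappa|<e^{-x}$ is at most $2Le^{-x}$. Integrating over $x>0$ shows that the average of $\log|\kappa|$ is at least $-2L$. On the other hand, $h_1(\lambda)\le\log(2L)-4L\le-2L$.
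\end{proof}

\begin{lem}[Lower bound]\label{lem:lower}
Let $u\in\D_t$. If $\ast=\mn$, assume also that $\P(\lambda_1(H_N(u))>-\epsilon)\to1$ for every $\epsilon>0$. Then
\[
\liminf_{N\to\infty}\frac1N\log J_N^\ast(t)\ge\Sb[u].
\]
\end{lem}

\begin{proof}
We may assume $\Sb[u]>-\infty$, so that $\mu_\infty(u)(\{0\})=0$. Fix $\delta>0$. Let $\Omega_N$ be the whole probability space if $\ast=\tot$, and the event $\{\lambda_1(H_N(u))>-\delta/L\}$ if $\ast=\mn$. In the second case, \eqref{eq:box} shows that on $\Omega_N$ all the matrices
\[
H_N(u+\delta\omega)=H_N(u)+\delta A_N(\omega),\qquad\omega\in Q,
\]
are positive definite. So in both cases $\P(\Omega_N)\to1$, and on $\Omega_N$ the product in the definition of $J_N^\ast$ equals the absolute value of the determinant throughout $u+\delta Q$. This box lies in $\D_t$. Restricting the integral to it and applying Lemma \ref{lem:average} gives
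\[
J_N^\ast(t)\ge\delta^3\vol(Q)\,e^{-N(|u|+C\delta)^2/2}\;\E\big[\mathbf 1_{\Omega_N}\exp\big(\Tr h_\delta(H_N(u))\big)\big].
\]
By Lemma \ref{lem:global} and the variance bound in \eqref{eq:conc}, $N^{-1}\Tr h_\delta(H_N(u))$ converges in probability to $\int h_\delta\diff\mu_\infty(u)$. Therefore
\[
\liminf_{N\to\infty}\frac1N\log J_N^\ast(t)\ge\int\log|\lambda|\,\mu_\infty(u)(\diff\lambda)-8L^2\int\frac{\delta}{|\lambda|\vee\delta}\,\mu_\infty(u)(\diff\lambda)-\frac{(|u|+C\delta)^2}2 .
\]
As $\delta\downarrow0$, the second integral tends to $\mu_\infty(u)(\{0\})=0$ by dominated convergence.
\end{proof}

\begin{proof}[Proof of \eqref{eq:tot}]
Combine Lemmas \ref{lem:KR}, \ref{lem:upper} and \ref{lem:lower} with $\ast=\tot$.
\end{proof}

\subsection{Proof of the formula for local minima.}

It remains to check the hypothesis of Lemma \ref{lem:lower} on $\mc G$. Let $\ell(u)=\inf\supp\mu_\infty(u)$, so that $\mc G=\{\ell\ge0\}$.

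\begin{lem}[The left edge]\label{lem:edge}
For every $u\in\R^3$,
\begin{equation}\label{eq:edge}
\lim_{N\to\infty}\E\lambda_1(H_N(u))=\ell(u)=\sup_{m\in(0,\infty)^2}\ \min_s\Big\{a_s(u)-\frac1{m_s}-(Km)_s\Big\}.
\end{equation}
\end{lem}

\begin{proof}
Call the right-hand side $\Lambda$, and abbreviate $\lambda_1=\lambda_1(H_N(u))$. We show that
\[
\Lambda\le\liminf\E\lambda_1\le\limsup\E\lambda_1\le\ell(u)\le\Lambda .
\]

\emph{First inequality.} Take four independent standard Gaussian vectors $Z_{sr}\in\R^{n_s}$. For unit vectors $x\in\R^n$, set
\[
X_x=-\ip{x,W_Nx},\qquad Y_x=2\sum_s\ip{x_s,\zeta_s(x)},\qquad \zeta_s(x)=\sum_r\sqrt{v_{sr}}\,|x_r|\,Z_{sr}.
\]
The covariance of $X$ is \eqref{eq:covW}, and $\E[Y_xY_y]=4\sum_{s,r}v_{sr}|x_r||y_r|\ip{x_s,y_s}$. With $d_s=|x_s||y_s|-\ip{x_s,y_s}\ge0$, the symmetry of $v_{sr}$ gives
\[
\E(Y_x-Y_y)^2-\E(X_x-X_y)^2=2\sum_{s,r}v_{sr}\Big[\big(|x_s||x_r|-|y_s||y_r|\big)^2+2d_sd_r\Big]\ge0 .
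\]
By Sudakov--Fernique,
\begin{equation}\label{eq:SF}
-\E\lambda_1=\E\max_{|x|=1}\big\{X_x-\ip{x,A_N(u)x}\big\}\le\E\max_{|x|=1}\Big\{Y_x-\sum_sa_{N,s}(u)|x_s|^2\Big\}.
\end{equation}
The law of large numbers gives $\sqrt{v_{sr}v_{sr'}}\ip{Z_{sr},Z_{sr'}}\to\delta_{rr'}K_{rs}$ in $L^1$. Hence
\[
\E\max_{|x|=1}\Big||\zeta_s(x)|^2-\sum_rK_{rs}|x_r|^2\Big|\to0 .
\]
For any fixed $m\in(0,\infty)^2$, it follows that
\[
Y_x\le\sum_s\Big(\frac{|x_s|^2}{m_s}+m_s|\zeta_s(x)|^2\Big)\le\sum_s\Big(\frac1{m_s}+(Km)_s\Big)|x_s|^2+\Delta_N,
\]
where $\Delta_N$ does not depend on $x$ and $\E|\Delta_N|\to0$. Insert this in \eqref{eq:SF}, let $N\to\infty$, and optimize over $m$.

\emph{Third inequality.} Let $E>\ell(u)$. The probability that $\lambda_1<E$ is at least the expected fraction of eigenvalues below $E$. By Lemma \ref{lem:global}, the lower limit of this fraction is at least $\mu_\infty(u)((-\infty,E))>0$. Since $\Var\lambda_1\to0$ by \eqref{eq:conc}, we must have $\limsup\E\lambda_1\le E$.

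\emph{Fourth inequality.} We now know that $\ell(u)\ge\Lambda>-\infty$. Let $E<\ell(u)$. Both measures $\nu_s(u)$ are supported in $[\ell(u),\infty)$, so the numbers $m_s=\int(\lambda-E)^{-1}\nu_s(u)(\diff\lambda)$ are positive. Letting $z\to E$ in \eqref{eq:dyson} gives $a_s(u)-1/m_s-(Km)_s=E$ for both $s$. Thus $\Lambda\ge E$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
If $u\in\mc G$, then $\E\lambda_1(H_N(u))\to\ell(u)\ge0$ and $\Var\lambda_1(H_N(u))\to0$. So Lemma \ref{lem:lower} applies with $\ast=\mn$ at every $u\in\D_t\cap\mc G$. Together with Lemmas \ref{lem:KR} and \ref{lem:upper}, this proves \eqref{eq:min}.

The functions $u\mapsto\E\lambda_1(H_N(u))$ are concave and $C$-Lipschitz, and so is their limit $\ell$. Hence $\mc G=\{\ell\ge0\}$ is closed and convex. Taking $m=(1,1)$ in \eqref{eq:edge} shows that $\ell(u_0,0,0)\ge1$ for all sufficiently negative $u_0$. So every $\D_t\cap\mc G$ contains a point where $\Sb$ is finite. By Lemma \ref{lem:upper}, both suprema are then finite and attained.
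\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
Since $-H_N(u)$ has the law of $H_N(-u)$, the support of $\mu_\infty(u)$ lies in the bounded interval $[\ell(u),-\ell(-u)]$. The decay of $\Sb$ follows from \eqref{eq:decay}. If $\xi''_{11},\xi''_{22}>0$, then \eqref{eq:im} gives $|m_s|^2\le1/K_{ss}$ for all $u$ and $z$. By Stieltjes inversion, $\mu_\infty(u)$ has a density bounded by a constant $C$. With $\mc S_\epsilon$ as in the proof of Lemma \ref{lem:upper} for $\ast=\tot$, we obtain
\[
0\le\mc S_\epsilon[u]-\Sb[u]\le C\int_{-\epsilon}^\epsilon\log\frac{\epsilon}{|\lambda|}\diff\lambda=2C\epsilon .
\]
So $\Sb$ is a uniform limit of finite continuous functions.
\end{proof}

\begin{rem}
The machinery of \cite{BBM1,AEK} gives more than the theorem requires: it provides the asymptotics of $\E|\det H_N(u)|$ at each fixed $u$, and the H\"older continuity of the density. We neither use nor reprove these two facts.
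\end{rem}

\end{document}
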